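\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fvs}{\textup{fvs}}
\newcommand{\cfvs}{\textup{cfvs}}
\newcommand{\poc}{\textup{poc}}
\newcommand{\cost}{\textup{cost}}
\newtheorem{observation}{Observation}

\begin{document}

\title{The Price of Connectivity for Feedback Vertex Set\\ in Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For a connected graph $G$, let $\fvs(G)$ be the smallest size of a feedback vertex set, and $\cfvs(G)$ the smallest size of a connected one. The price of connectivity for feedback vertex set (poc-fvs) of a graph class is the supremum of $\cfvs(G)/\fvs(G)$ over its connected members. Belmonte, van~'t Hof, Kami\'nski and Paulusma determined when it is finite for classes given by finitely many forbidden induced subgraphs, and asked for an extension to all hereditary classes. We give such an extension in a quantitative form: up to an absolute constant factor, the poc-fvs of a hereditary class equals the supremum of $\cfvs(G)$ over its connected members with $\fvs(G)\leq 3$. In particular, if $\cfvs$ is bounded by some function of $\fvs$ on a hereditary class, then it is bounded by a linear function. We also show that the number~$3$ cannot be replaced by~$2$.
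\end{abstract}

\section{Introduction}

Many graph problems ask for a smallest set of vertices that covers, dominates or hits certain objects. The \emph{price of connectivity}, a term due to Cardinal and Levy~\cite{CL10}, is the largest factor by which the optimum can grow, over the connected graphs of a class, when the set must induce a connected subgraph. On general graphs it is at most~$2$ for vertex cover~\cite{CCFS14} and at most~$3$ for dominating set~\cite{DM82}. Camby, Cardinal, Fiorini and Schaudt~\cite{CCFS14} and Camby and Schaudt~\cite{CS14} showed how these constants drop when induced subgraphs are forbidden.

A \emph{feedback vertex set} is a set of vertices that meets every cycle. For a connected graph $G$, we denote by $\fvs(G)$ the minimum size of such a set, and by $\cfvs(G)$ the minimum size of one that induces a connected subgraph; both are $0$ for a tree. The \emph{poc-fvs} of a class ${\cal G}$, written $\poc({\cal G})$, is the supremum of $\cfvs(G)/\fvs(G)$ over the connected graphs in ${\cal G}$ that are not trees. It can be infinite. For instance, the \emph{butterfly} $B_{i,j,k}$, which consists of disjoint cycles of lengths $i$ and $j$ joined by a path of length $k$, has $\fvs=2$ and $\cfvs=k+1$.

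A graph is \emph{${\cal H}$-free} if none of its induced subgraphs belongs to the family~${\cal H}$. The classes of ${\cal H}$-free graphs are exactly the \emph{hereditary} classes, those closed under vertex deletion. Belmonte, van~'t Hof, Kami\'nski and Paulusma~\cite{BHKP17} proved that, for \emph{finite} ${\cal H}$, the poc-fvs of the ${\cal H}$-free graphs is finite if and only if ${\cal H}$ contains an induced subgraph of $B_{i,j,N}$ for all $i,j\geq 3$, where $N=2\max_{H\in{\cal H}}|V(H)|+1$. They asked whether this theorem can be extended to all hereditary classes. They also noted that butterflies are then not the only obstacle, since long subdivisions of a triangle with doubled edges must be excluded as well.

Hartinger, Johnson, Milani\v{c} and Paulusma~\cite{HJMP16} studied the price of connectivity of other cycle transversals in classes with one forbidden induced subgraph, and Chiarelli et al.~\cite{CHJMP18} used bounds of this kind to design polynomial-time algorithms. To our knowledge, the question for general hereditary classes has remained open.

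\subsection{Our Results}

For a graph $G$, let $\beta(G)$ be the maximum of $\cfvs(H)$ over all connected induced subgraphs $H$ of $G$ with $\fvs(H)\leq 3$. Our main result, proved in Section~\ref{s-main}, says that these subgraphs control the price of connectivity of $G$.

\begin{theorem}\label{t-main}
There is an absolute constant $\gamma$ such that $\cfvs(G)\leq \gamma\cdot\beta(G)\cdot\fvs(G)$ for every connected graph $G$.
\end{theorem}

The bound has the right order in both parameters. Indeed, take a subdivided star with $k\geq 2$ legs of length $\ell$ and identify each leaf with a vertex of a new triangle. This graph has $\fvs=k$, $\beta\leq 3\ell+1$ and $\cfvs=k\ell+1$.

In general hereditary classes, the following graphs take the place of long butterflies.

\begin{definition}
A \emph{$t$-obstruction} is a connected graph $H$ with $\fvs(H)\leq 3$ and $\cfvs(H)>t$.
\end{definition}

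Write $\beta({\cal G})=\sup_{G\in{\cal G}}\beta(G)$. In Section~\ref{s-cor} we deduce the following answer to the question of Belmonte et al. It also determines the poc-fvs of each hereditary class within an absolute constant factor.

\begin{corollary}\label{c-classes}
Let ${\cal H}$ be a finite or infinite family of graphs such that the class ${\cal G}$ of ${\cal H}$-free graphs contains a cycle. Then $\beta({\cal G})/3\leq\poc({\cal G})\leq\gamma\cdot\beta({\cal G})$, and the following statements are equivalent:
\begin{enumerate}[(i)]
\item the poc-fvs of ${\cal G}$ is finite;
\item there is a function $f$ with $\cfvs(G)\leq f(\fvs(G))$ for all connected $G\in{\cal G}$;
\item for some $t$, the family ${\cal H}$ contains an induced subgraph of every $t$-obstruction.
\end{enumerate}
\end{corollary}

Both kinds of obstacle found in~\cite{BHKP17} have feedback vertex sets of size~$2$, so one might expect such graphs to suffice. In Section~\ref{s-sharp} we show that they do not.

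\begin{theorem}\label{t-sharp}
There is a hereditary class with infinite poc-fvs in which every connected graph $G$ with $\fvs(G)\leq 2$ satisfies $\cfvs(G)\leq 3$.
\end{theorem}

The proof for finite families in~\cite{BHKP17} bounds the diameter, which is not possible in our setting. We show instead that one ball of radius $O(\beta(G))$ meets all cycles (Lemma~\ref{l-centre}). This step is related to the Erd\H{o}s--P\'osa theorems for far-apart cycles of Ahn, Gollin, Huynh and Kwon~\cite{AGHK} and of Dujmovi\'c, Joret, Micek and Morin~\cite{DJMM}, which would give a bounded number of such balls. We borrow from the latter paper the idea of starting from a cycle whose neighbourhood contains no other cycle. Most of our work goes into moving a feedback vertex set close to the ball. All proofs are self-contained.

\subsection{Future Work}

The constant $\gamma$ that comes out of our proof is large, and we do not know its best value. Corollary~\ref{c-classes} reduces the problem to graphs that are three vertices away from a forest, but we have not listed the unavoidable induced subgraphs of $t$-obstructions explicitly. By Theorem~\ref{t-sharp}, such a list must go beyond the two families of~\cite{BHKP17}. Finally, we do not address the question in~\cite{BHKP17} of which finite families make the difference $\cfvs(G)-\fvs(G)$ bounded.

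\section{Proof of Theorem~\ref{t-main}}\label{s-main}

We identify a set of vertices with the subgraph it induces. In particular, a union of subgraphs means the subgraph induced by all their vertices. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. We write $N^r[X]$ for the set of vertices at distance at most $r$ from $X$ in $G$. The \emph{cyclomatic number} $\mu(H)$ is $|E(H)|-|V(H)|$ plus the number of components of $H$. We say that $H$ \emph{has two cycles} if it has at least two distinct cycles, that is, if $\mu(H)\geq 2$.

The \emph{core} of a graph is what remains after repeatedly deleting vertices of degree at most~$1$. It contains all cycles, and every connected set meets it in a connected or empty set. The core of a graph with $\fvs=1$ is connected.

\begin{observation}\label{o-paths}
Let $H$ have minimum degree at least~$2$. Every induced subtree of $H$ has at least two edges to the rest of $H$, and if it has exactly two, then it is a path whose vertices have degree~$2$ in $H$. If $X_1$ and $X_2$ are disjoint connected feedback vertex sets of $H$, then every component of $H-X_1-X_2$ is such a path joining $X_1$ to $X_2$, and hence $H-X_1$ is connected.
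\end{observation}

The first statement follows by counting degrees. For the second, a component has at most one edge to $X_1$ because $H-X_2$ is a forest, and vice versa.

Until the final proof of this section, $G$ is a fixed connected graph of minimum degree at least~$2$, and $\beta=\beta(G)\geq 1$. A set of vertices is \emph{small} if it is connected and has at most $\beta$ vertices. Thus every connected induced subgraph $H$ with $\fvs(H)\leq 3$ has a small feedback vertex set. Constants hidden in $O(\cdot)$ are absolute.

\begin{lemma}\label{l-bridge}
Let $F$ be a connected induced subgraph with $\fvs(F)=1$, let $D$ be a cycle anticomplete to $F$, and let $W$ be a set such that $F\cup W\cup D$ is connected. Then some small set $X\subseteq F\cup W\cup D$ meets $D$ and every cycle of $F$. In particular, $X$ meets $W$.
\end{lemma}

\begin{proof}
We may assume that $D$ is induced. Let $p_1,\ldots,p_\ell$ be the inner vertices of a shortest path from $F$ to $D$ in $F\cup W\cup D$. Among them, only $p_1$ has neighbours in $F$ and only $p_\ell$ has neighbours in $D$. If $p_\ell$ has two or more neighbours in $D$, let $D'$ be an induced cycle through $p_\ell$ in $D\cup\{p_\ell\}$, and otherwise let $D'=D$. The graph $H=F\cup\{p_1,\ldots,p_\ell\}\cup D'$ is connected. It becomes a forest when we delete a suitable vertex of $F$, the vertex $p_1$, and a vertex of $D'$, which we take to be $p_\ell$ if $p_\ell\in D'$. So $H$ has a small feedback vertex set $X$. This set meets $F$ and $D'$, and therefore contains $p_1,\ldots,p_\ell$.

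Thus $X$ meets every cycle of $F$, and it contains a vertex of $D$ or a neighbour of one. To cover the second possibility, \emph{we increase $\beta$ to $\beta(G)+1$ for the whole of this section}, including in the definition of a small set. This changes only the constant in Theorem~\ref{t-main}. As $X$ can be chosen with at most $\beta(G)$ vertices, we may add a vertex of $D$ to it, and it remains small.\qed
\end{proof}

\begin{lemma}\label{l-centre}
There is a vertex $x$ such that $G-N^{6\beta}[x]$ is a forest.
\end{lemma}

\begin{proof}
Let $C$ be a shortest cycle, and let $g$ be its length. By Lemma~\ref{l-bridge}, every cycle meets $N^\beta[C]$. If $g\leq 4\beta+6$, then any $x\in C$ will do, so assume that $g>4\beta+6$.

Let $U=N^{\beta+1}[C]$. Then $G[U]$ consists of $C$ and a breadth-first search forest rooted in $C$, since any further edge would lie on a cycle of length at most $2\beta+3+g/2<g$. The \emph{projection} of a vertex of $U$ is its root in $C$. A \emph{foot} is a vertex at distance $\beta+1$ from $C$; it has exactly one neighbour in $U$. An \emph{ear} is a path between two distinct feet whose inner vertices lie outside $U$. Every cycle other than $C$ meets $N^\beta[C]$ and leaves $U$, so it contains an ear.

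\medskip\noindent
{\em Claim: Let ${\cal E}$ be a set of at most three ears. If $|{\cal E}|=3$, assume that no ear of $G$ has two ends with the same projection. Then there is a vertex $z\in C$ such that every ear in ${\cal E}$ has an end whose projection is within distance $\beta$ of $z$ along $C$.}

\smallskip\noindent
Let $H$ be the union of $C$, the ears in ${\cal E}$, and the shortest paths from their ends to $C$. We first show that $\fvs(H)\leq 3$. The forest $H-N^\beta[C]$ contains at most $2|{\cal E}|$ feet. Root its components, and perform the following step twice, or until it is impossible: choose a deepest vertex whose subtree contains at least two feet, delete this vertex, and discard the rest of its subtree. Each discarded piece contains at most one foot, so it meets no remaining cycle. If no remaining component of the forest contains two feet, then $C$ is the only remaining cycle. Otherwise $|{\cal E}|=3$, exactly two feet remain, and they are joined by an ear. Their projections differ, and either projection meets all remaining cycles. In both cases $\fvs(H)\leq 3$.

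Let $X$ be a small feedback vertex set of $H$, and let $z\in X\cap C$. All vertices of $X$ lie in $U$ and project within distance $\beta$ of $z$. If both ends of an ear in ${\cal E}$ projected farther from $z$, then this ear, the paths from its ends to $C$, and an arc of $C$ would contain a cycle avoiding $X$. This proves the claim.

\medskip\noindent
As $3\beta+1\leq 6\beta$, it suffices to find $x\in C$ such that every ear has an end projecting within distance $2\beta$ of $x$. This is trivial if there is no ear. If both ends of some ear have the same projection, we take this projection as $x$ and apply the claim to pairs of ears. Otherwise, take an ear $E$ whose ends project to $y_1$ and $y_2$. If neither vertex can serve as $x$, then for $i=1,2$ there is an ear $E_i$ whose two ends project farther than $2\beta$ from $y_i$. This contradicts the claim for $\{E,E_1,E_2\}$.\qed
\end{proof}

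Fix such a vertex $x$, and let $A=N^{6\beta}[x]$ and $A^+=N^{6\beta+1}[x]$. A \emph{near set} is a small set that meets $A^+$. It lies in $N^{7\beta}[x]$, and it extends to a connected set of at most $8\beta$ vertices that contains $x$. For an induced subgraph $F$, let $\cost(F)$ be the least number of near sets whose union meets every cycle of $F$. These sets need not lie in $F$.

Our plan is to replace the vertices of a minimum feedback vertex set, one at a time, by a bounded number of near sets each. Lemmas~\ref{l-delete}--\ref{l-step} show that this is possible unless $G$ has a very special shape, which is treated in Lemma~\ref{l-poles}.

\begin{lemma}\label{l-delete}
Let $F$ be an induced subgraph with a vertex $s\notin A$ such that $F-s$ is a forest. Let $K\subseteq F$ be a connected set at distance at least $\beta$ from $s$ in $F$.
\begin{enumerate}[(i)]
\item If $F-K$ is a forest and $K\cap A=\emptyset$, then $\cost(F)\leq 1$.
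\item If $|K|=1$ or $K\cap N^{7\beta}[x]=\emptyset$, then $\cost(F)\leq\cost(F-K)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $F$ has a cycle and replace it by its core. By Observation~\ref{o-paths}, the components of $F-s-K$ are paths whose vertices have degree~$2$ in $F$. If $F\cap A$ is connected, then it lies in one of these paths. Every cycle of $F$ meets $A$ and hence contains this path, so a single vertex of $F\cap A$ meets all cycles of $F$.

Otherwise, since $A$ is connected, some connected set $Y\subseteq A\setminus F$ has at least two edges to $F$. Choose $Y$ minimal. Then $Y$ is a single vertex, or an induced path with one edge to $F$ at each end and no others. Hence $\fvs(F\cup Y)\leq 2$, and $F\cup Y$ has a small feedback vertex set $X$. If $X$ is near, we are done. If not, then $X\subseteq F$ and $X$ contains no neighbour of $Y$. Being small, $X$ is disjoint from $\{s\}$ or from $K$, so $F-X$ is connected by Observation~\ref{o-paths}. But then $(F\cup Y)-X$ contains a cycle, a contradiction.

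Statement (ii) is clear if $K$ is a single vertex of $A$. Otherwise let $Z$ be a union of $\cost(F-K)$ near sets that meets all cycles of $F-K$. Either $F-Z$ is a forest, or $Z$ avoids both $s$ and $K$, and (i) applies to $F-Z$.\qed
\end{proof}

A vertex $s$ is \emph{remote} if its distance from $x$ exceeds $20\beta$. In that case $N^{3\beta}[s]$ is disjoint from $N^{17\beta}[x]$, so it induces a tree and meets no near set. Let $s$ be remote, and let $F$ be a nonempty induced subgraph of minimum degree at least~$2$ such that $F-s$ is a forest. The \emph{depth} of a vertex of $F$ is its distance from $s$ in $F$. Let $F_0$ be the tree formed by the vertices of depth at most $2\beta$, and let $T=F-F_0$. A \emph{support} of $F$ is a set $L$ disjoint from $F$ such that $T\cup L$ has two cycles and every vertex of $L$ with a neighbour in $F$ belongs to $A^+$. Note that a support is anticomplete to $F_0$.

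\begin{lemma}\label{l-support}
If $F$ is as above and has a support $L$, then $\cost(F)\leq 44$.
\end{lemma}

\begin{proof}
We start with two claims.

\medskip\noindent
{\em Claim 1: Let $F'\subseteq F$. Suppose that a small set $X\subseteq F\cup L$ meets every cycle of $F'$, and contains a vertex of $L$ or a vertex of depth at least $2\beta$. Then $\cost(F')\leq 1$.}

\smallskip\noindent
We may assume that $F'$ has a cycle and that $X$ is not near. As $X$ is connected and meets $F$, the definition of a support gives $X\subseteq F$. All vertices of $X$ therefore have depth at least $\beta$, and Lemma~\ref{l-delete}(i) applies to $F'\cup X$ with $K=X$. This proves Claim~1.

\medskip\noindent
{\em Claim 2: Let $U\subseteq T$, and let $D$ be a cycle of $T\cup L$ disjoint from $U$. If at most two vertices of $D$ have a neighbour in $U$, then $\cost(F_0\cup U)\leq 4$.}

\smallskip\noindent
We may assume that $D$ is induced. A \emph{twig} is a component of the subgraph of $F_0\cup U$ induced by the vertices of depths $\beta,\ldots,2\beta+1$. Every edge between $F_0$ and $D$ joins a vertex of depth $2\beta$ to one of depth $2\beta+1$.

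If some vertex of $F_0$ has at least two neighbours on $D$, choose such a vertex $p$ and a subpath of $D$ between two of its neighbours so that the subpath is as short as possible. Replace $D$ by the induced cycle formed by this subpath and $p$. No other vertex of $F_0$ has two neighbours on the subpath: they would have to be its ends, giving a $4$-cycle in the tree $N^{3\beta}[s]$. Hence, whether or not $D$ was replaced, each vertex of $F_0$ outside the twig of $p$ (if $p$ exists) has at most one neighbour on $D$. Call such a vertex a \emph{contact} if it has one.

Suppose that there are contacts in three different twigs. The smallest subtree of $F_0$ containing them is a subdivided claw whose centre has depth less than $\beta$. Together with $D$, it induces a subdivision of $K_4$. The three paths from the centre to $D$ have length at least $\beta$. So do the three arcs of $D$: each forms a cycle with a path in $F_0$, so it meets $A$, while its ends lie in $N^{3\beta}[s]$. In such a subdivision every small set misses one of the four subdivided triangles. This is impossible, because the subdivision has $\fvs=2$.

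So at most three twigs contain a contact or $p$. Delete these twigs from $F_0\cup U$, and let $F'$ be the core of what remains. By Lemma~\ref{l-delete}(ii), it suffices to show that $\cost(F')\leq 1$, and we may assume that $F'$ is nonempty. The cycle $D$ is disjoint from $F'$, and at most two of its vertices have neighbours in $F'$. If none has, then Lemma~\ref{l-bridge} with $W=A$ gives a near set meeting all cycles of $F'$. Otherwise $F'\cup D$ is connected, and these vertices together with $s$ form a feedback vertex set of it. So $F'\cup D$ has a small feedback vertex set. This set meets $D$, and Claim~1 applies. This proves Claim~2.

\medskip\noindent
Choose an inclusion-minimal set $J\subseteq L$ such that $\Gamma=T\cup J$ has two cycles. Suppose that a cycle $D$ of $\Gamma$ has at most two vertices in $J$. Then $F\cup D$ is connected and has $\fvs\leq 3$, so $\cost(F)\leq 1$ by Claim~1. We may thus assume that every cycle of $\Gamma$ has at least three vertices in $J$. Let $\Theta$ be the core of $\Gamma$. By minimality, $J\subseteq\Theta$ and $\mu(\Theta-v)\leq 1$ for all $v\in J$.

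We show that some vertex of $J$ has degree at most~$3$ in $\Theta$. Suppose not. Contract each component of $\Theta-J$ to a vertex; these vertices have degree at least~$2$. Fix $v\in J$, and delete $v$ and those of its contracted neighbours that have degree~$2$. Every other vertex of $J$ loses at most one edge, as no cycle has only two vertices in $J$. The remaining graph has minimum degree at least~$2$ and a vertex of degree at least~$3$. It therefore has two cycles, contradicting $\mu(\Theta-v)\leq 1$.

Deleting a vertex of degree at most~$3$ lowers $\mu$ by at most~$2$, so $\mu(\Theta)\in\{2,3\}$. Let $R$ consist of the vertices of degree at least~$3$ in $\Theta$ and one vertex of each component of $\Theta$ that is a cycle. Then $|R|\leq 4$, and $\Theta$ is a subdivision of a multigraph on $R$ with at most six edges.

We now partition $T-R$ into at most ten pairwise anticomplete sets to which Claim~2 applies. At most six components of $\Gamma-R$ meet $\Theta$, each in the interior of one subdivided edge. For each of them, let $U$ be its intersection with $T$. As $\mu(\Theta)\geq 2$, some cycle $D$ of $\Theta$ avoids this interior, and the only vertices of $D$ that can have neighbours in $U$ are the ends of the subdivided edge. Every other component of $\Gamma-R$ lies in $T$ and has at most one neighbour in $\Theta$, which belongs to $R$. Group these components into at most four sets according to this neighbour, placing those without one arbitrarily. For these sets, any cycle of $\Theta$ can serve as $D$.

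Let $Z$ be the union of the at most $40$ near sets given by Claim~2. As $Z$ avoids the tree $F_0$, every component of $T-R-Z$ has at most one edge to $F_0$. Hence $F-R-Z$ is a forest. Applying Lemma~\ref{l-delete}(ii) to each vertex of $R\cap T$, we obtain $\cost(F)\leq 44$.\qed
\end{proof}

\begin{lemma}\label{l-step}
Let $s$ be a remote vertex such that $G-N^{3\beta}[s]$ has two cycles. If $F$ is an induced subgraph such that $F-s$ is a forest, then $\cost(F)\leq 47$.
\end{lemma}

\begin{proof}
We may assume that $F$ is nonempty and equal to its core. Define $F_0$ and $T$ as before. If $T\cup A$ has two cycles, then $A\setminus F$ is a support and Lemma~\ref{l-support} applies. Otherwise, every component of $T-A$ has at most one edge to $A$, except possibly for one component with exactly two. If there is such a component, delete from $F$ the end in $A$ of one of these two edges (if it belongs to $F$). Let $F_1$ be the core of the resulting graph. As $G-A$ is a forest, every component of $T-A$ has at most one edge to $F_0$. By Observation~\ref{o-paths}, the components of $F_1-F_0-A$ are thus paths joining $F_0$ to $A$, with all vertices of degree~$2$ in $F_1$. Call them \emph{legs}.

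The components of $G-A-N^{3\beta}[s]$ are trees, and one with $e\geq 1$ edges to $A$ contributes $e-1$ to $\mu(G-N^{3\beta}[s])-\mu(A)$. Hence there is a union $P$ of at most two of these components such that $A\cup P$ has two cycles. Each of the two components is anticomplete to all legs but at most one, since otherwise $G-A$ would contain a cycle through $F_0$. For each of the at most two legs that are not anticomplete to $P$, delete from $F_1$ its end in $A^+$. Let $F_2$ be the core of the result; it contains no vertex of these legs.

We deleted at most three vertices, all in $A^+$, before taking cores. So $\cost(F)\leq\cost(F_2)+3$. The set $A\cup P$ avoids $N^{3\beta}[s]$, and $P$ is anticomplete to $F_2-A$. Hence $F_2$ is empty or has the support $(A\cup P)\setminus F_2$, and Lemma~\ref{l-support} completes the proof.\qed
\end{proof}

In the remaining situation, $G$ essentially consists of two trees joined by long paths. The connected feedback vertex set may then have to be placed far from~$x$.

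\begin{lemma}\label{l-poles}
If there is a remote vertex $s$ such that $G-N^{3\beta}[s]$ has at most one cycle, then $\cfvs(G)=O(\beta\cdot\fvs(G))$.
\end{lemma}

\begin{proof}
Let $k=\fvs(G)$. If $G-N^{3\beta+1}[s]$ contains a cycle $C$, let $B=N^{3\beta}[s]$. Then $C$ is the only cycle of $G-B$ and is anticomplete to $B$. We call this \emph{Case~1}. In \emph{Case~2} there is no such cycle; we let $B=N^{3\beta+1}[s]$, so that $G-B$ is a forest. In both cases $B$ is a tree at distance more than $10\beta$ from $A$, and so no small set meets both $A$ and $B$.

Every component of $G-A-B$ has at most one edge to $B$. If it also has at most one edge to $A$, then by Observation~\ref{o-paths} it is a path of vertices of degree~$2$. We call such a component a \emph{thread}, and say that it \emph{ends} at its neighbours in $A$ and in $B$. A thread has more than $\beta$ vertices. Root $B$ at $s$, and fix a breadth-first search tree of $A$ rooted at $x$. Both trees have height at most $6\beta$. In Case~2, $A$ is a tree and all components of $G-A-B$ are threads. In Case~1 there is exactly one exception. The cycle $C$ consists of the tree path between two vertices $y,y'\in A$, possibly equal, together with either the only non-tree edge $yy'$ of $A$ or a path through the only component $Q$ that is not a thread. In the latter case, $y$ and $y'$ are the only neighbours of $Q$ in $A$.

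Take a minimum feedback vertex set of $G$. Replace each of its vertices on a thread by the end of that thread in $A$, omit its vertices in $Q$, and add $x$, $s$ and, in Case~1, $y$ and $y'$. We obtain a feedback vertex set $S\subseteq A\cup B$ with $|S|\leq k+4$. The \emph{region} $R_z$ of $z\in S$ is the set of vertices of $A\cup B$ whose nearest ancestor in $S$ is $z$, where each vertex counts as its own ancestor. The components of $R_z-z$ are the \emph{limbs} of $z$. Any two distinct limbs are anticomplete.

For $a\in A$, let $A_a$ be the subtree rooted at $a$. We call $a$ a \emph{fork} if $A_a$ avoids $S$, at least two threads end in $A_a$, and no proper descendant of $a$ has both properties. For each fork $a$, choose two threads ending in $A_a$. The \emph{arch} of $a$ consists of these threads and the path in $A_a$ between their ends; it contains $a$. Distinct arches are anticomplete. The \emph{type} of $a$ is $(c,\{b,b'\})$, where $a\in R_c$ and the two threads end in the regions $R_b$ and $R_{b'}$ of $B$. Here $b=b'$ is allowed.

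For a set $I$ of forks, let $m(I)$ be the least number of small sets covering $I$. The function $m$ is monotone and subadditive, and equals $1$ on singletons. In $G-B$, the union of $A_a$ and the threads ending in it is joined to the rest only by the edge from $a$ to its parent. So a small set that avoids $B$ and meets two arches contains the fork of every arch it meets. This gives the following fact.
\begin{itemize}
\item[$(*)$] If a small set avoids $B$ and meets the arch of every $a\in I$, then $m(I)\leq 1$.
\end{itemize}

\noindent
{\em Claim 1: There are $O(k)$ types.}

\smallskip\noindent
Let $\Sigma$ be the graph on $S$ that has, for each type $(c,\{b,b'\})$, the edges $cb$, $cb'$ and, if $b\neq b'$, the edge $bb'$. Distinct types give distinct edges or triangles of $\Sigma$. Represent each edge of the first kind, $cb$, by a thread from $R_c$ to $R_b$. Represent each edge of the second kind, $bb'$, by an arch from $R_b$ to $R_{b'}$. We show that any $n$ vertices of $\Sigma$ span at most $65n$ edges of each kind. Then $\Sigma$ is $260$-degenerate, and so it has $O(|S|)$ edges and triangles.

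Suppose that $n$ vertices span more than $65n$ edges of one kind. For the second kind we may assume that they all lie in $B$. The adjacency graph of the regions has at most one cycle, so it has an orientation with all out-degrees at most~$1$. Ignore the at most $n$ edges whose regions are adjacent. Mark each region independently with probability $1/2$, and keep it if it is marked and has no marked out-neighbour. The kept regions are pairwise anticomplete, and each edge that was not ignored keeps both its regions with probability at least $1/16$. In some outcome more than $4n$ edges survive, and these contain a connected graph of minimum degree at least~$5$.

This graph has two disjoint cycles, since a vertex outside a shortest cycle has at most three neighbours on it. Join the two cycles by a shortest path, and let $W$ be the union of the regions and the threads or arches that correspond to the two cycles and the path. These threads or arches are pairwise anticomplete, and in $W$ each is adjacent only to its two regions. So $W$ is connected and contains two anticomplete induced cycles such that every path between them in $W$ contains a whole thread. This contradicts Lemma~\ref{l-bridge} and proves Claim~1.

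\medskip\noindent
{\em Claim 2: If, for each type, the set $I$ of forks of that type has $m(I)\leq 16$, then $\cfvs(G)=O(\beta k)$.}

\smallskip\noindent
Let $Z$ be the union of the tree paths from $x$ to all forks and to all vertices of $S\cap A$. Each component of $A-Z$ is a subtree $A_v$ that contains no fork and avoids $S$, so it has at most one edge to the forest $G-A$. Hence $Z$ is a connected feedback vertex set. The paths to $S\cap A$ have $O(\beta k)$ vertices. By Claim~1, the forks are covered by $O(k)$ small sets, each of which avoids $B$. Each such set meets $A$ in a single subtree, or in subtrees that each contain $y$ or $y'$. The paths to its forks therefore contribute at most $7\beta$ further vertices. This proves Claim~2.

\medskip\noindent
Call an induced subgraph \emph{good} if some small set avoiding $B$ meets all its cycles, and \emph{bad} otherwise. Let $I$ be the set of forks of type $(c,\{b,b'\})$. We associate two kinds of subgraph with this type.

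The \emph{flower at $b$} is the union of $R_b$, $R_{b'}$ and the arches of $I$, with $b'$ removed if $b'\neq b$. The flower at $b'$ is defined in the same way. A flower contains exactly one vertex of $S$, so it has $\fvs\leq 1$.

If $b\neq b'$, call $I'\subseteq I$ \emph{separated} if no two of its arches end in the same limb of $b$ or $b'$. For $a\in I'$, let $P_a$ be the tree formed by the arch of $a$ and the at most two limbs in $B$ in which it ends. These trees are pairwise anticomplete. The \emph{theta} of $I'$ is their union with $\{b,b'\}$. We always choose the names so that $b$ is not a descendant of $b'$. Then each $P_a$ has exactly one edge to $b$, so the theta becomes a tree when $b'$ is deleted. Any two of the trees $P_a$ together with $b$ and $b'$ contain a cycle. Hence a set that avoids $B$ and meets all cycles of the theta misses at most one of its arches. By $(*)$, the theta of $I'$ is bad whenever $m(I')\geq 3$.

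\medskip\noindent
{\em Claim 3: If $m(I)\geq 17$, then a flower of this type is bad, or $I$ has a separated subset $I'$ with $m(I')\geq 15$.}

\smallskip\noindent
Suppose that the flowers are good. If $b=b'$, then every arch forms a cycle with a path in $R_b$, and $(*)$ gives $m(I)\leq 1$. So $b\neq b'$. Let $X$ and $X'$ be small sets showing that the flowers at $b$ and $b'$ are good, and let $I'$ consist of the forks in $I$ whose arches avoid $X\cup X'$. By $(*)$, $m(I')\geq m(I)-2$. If two arches of $I'$ ended in the same limb of $b'$, then together with this limb and $R_b$ they would contain a cycle of the flower at $b$ avoiding $X$. The same argument applies to the limbs of $b$. So $I'$ is separated, which proves Claim~3.

\medskip\noindent
{\it Case 1. The graph $G-B$ has the unique cycle $C$.}\\
By Claims~2 and~3, it suffices to show that all flowers and thetas are good. Let $H$ be the core of one of them, of type $(c,\{b,b'\})$, and assume that $H$ is nonempty. Every vertex of $C\cap A$ is an ancestor of $y$ or $y'$, so $H$ is disjoint from $C$. Every edge between $H$ and $C$ joins a fork to its parent, which lies in $R_c$. If there is no such edge, then $H$ is good by Lemma~\ref{l-bridge} with $W=A$.

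Otherwise $H\cup C$ is connected, and we check that $\fvs(H\cup C)\leq 3$. For a theta, each $P_a$ has at most one edge to $C$, so it suffices to delete $b$, $b'$ and a vertex of $C$. For the flower at $b$, the graph $H\cup(C\cap R_c)$ contains no vertex of $S\setminus\{b,c\}$, and $C-R_c$ is empty or a path with no neighbour in $H$. So it suffices to delete $b$, $c$ and a vertex of this path. The flower at $b'$ is treated likewise. A small feedback vertex set of $H\cup C$ meets both $H$ and $C$, so it contains a fork and therefore avoids $B$. Hence $H$ is good.

\medskip\noindent
{\it Case 2. The graph $G-B$ is a forest.}\\
Now the definitions above and Claims~1--3 also apply with the roles of $A$ and $B$ exchanged. By Claim~2, we may assume that on each side there is a type whose set of forks has $m\geq 17$. We derive a contradiction.

Let $H$ be a bad flower or theta defined from forks in $A$, and let $H'$ be one defined from forks in $B$. We show that
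\begin{equation}\label{e-four}
\fvs(H\cup H')\geq 4 .
\end{equation}
Replace both graphs by their cores, which are nonempty and connected. They are not anticomplete, since otherwise Lemma~\ref{l-bridge} with $W=A$ would show that $H$ is good. So $H\cup H'$ is connected. If it had a small feedback vertex set, then this set would avoid $B$ or $A$, and $H$ or $H'$ would be good. This proves~(\ref{e-four}).

By Claim~3, each side has a bad flower or a bad theta. A flower contains one vertex of $S$ and a theta contains two, so by~(\ref{e-four}) no flower is bad. Hence there are separated sets $I$ of forks in $A$ and $J$ of forks in $B$ with $m(I),m(J)\geq 15$. Let $b,b'\in B$ and $e,e'\in A$ be the vertices of $S$ in their thetas, where $e$ is not a descendant of $e'$. Greedily choose disjoint sets $I_1,I_2,I_3\subseteq I$ and disjoint sets $J_1,J_2,J_3\subseteq J$, each with $m\geq 5$.

Let $I_{ij}$ be the set of forks $a\in I_i$ such that the limb containing $a$ is not part of any tree $P_{a'}$ with $a'\in J_j$. As $J$ is separated, $I_i=I_{ij}\cup I_{ij'}$ whenever $j\neq j'$. So for each $i$ there is at most one $j$ with $m(I_{ij})\leq 2$. Define $J_{ji}\subseteq J_j$ symmetrically. Of the nine pairs $(i,j)$, at most six have $m(I_{ij})\leq 2$ or $m(J_{ji})\leq 2$. Fix another pair. The thetas $H$ of $I_{ij}$ and $H'$ of $J_{ji}$ are then bad.

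Let $a\in I_{ij}$ and $a'\in J_{ji}$. By construction, no limb meets both $P_a$ and $P_{a'}$. Each thread in one of these two trees has one end in that tree and its other end in that tree or in $S$. It follows that $P_a$ and $P_{a'}$ are anticomplete. Moreover, $P_{a'}$ has exactly one edge to $e$, and the only possible edge from $P_a$ to $e$ joins $a$ to its parent. So $(H\cup H')-\{b,b',e'\}$ consists of $e$ and pairwise anticomplete trees with at most one edge to $e$ each. It is a forest, contradicting~(\ref{e-four}).\qed
\end{proof}

We can now combine these lemmas to obtain the main theorem.

\medskip\noindent
{\bf Theorem~\ref{t-main}.}
{\it There is an absolute constant $\gamma$ such that $\cfvs(G)\leq \gamma\cdot\beta(G)\cdot\fvs(G)$ for every connected graph $G$.}

\begin{proof}
The statement is trivial for trees. Otherwise, passing to the core preserves $\fvs(G)$ and does not increase $\beta(G)$, and a connected feedback vertex set of the core is also one of $G$. So we may assume that $G$ has minimum degree at least~$2$ and use the notation above, with $\beta=\beta(G)+1\leq 2\beta(G)$. By Lemma~\ref{l-poles}, we may also assume that $G-N^{3\beta}[s]$ has two cycles for every remote vertex $s$.

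Let $\{s_1,\ldots,s_k\}$ be a minimum feedback vertex set. We construct connected sets $\{x\}=Z_0\subseteq Z_1\subseteq\cdots\subseteq Z_k$ such that $Z_i\cup\{s_{i+1},\ldots,s_k\}$ is a feedback vertex set for every $i$. Given $Z_{i-1}$, let $F=G-Z_{i-1}-\{s_{i+1},\ldots,s_k\}$, so that $F-s_i$ is a forest. If $s_i$ is not remote, add a shortest path from $x$ to $s_i$ to $Z_{i-1}$. If $s_i$ is remote, add the at most $47$ near sets given by Lemma~\ref{l-step}, each with a shortest path to $x$. In either case we add at most $47\cdot 8\beta=376\beta$ vertices. Hence $Z_k$ is a connected feedback vertex set of size at most $376\beta k+1$.\qed
\end{proof}

\section{Proof of Corollary~\ref{c-classes}}\label{s-cor}

{\bf Corollary~\ref{c-classes}.}
{\it Let ${\cal H}$ be a finite or infinite family of graphs such that the class ${\cal G}$ of ${\cal H}$-free graphs contains a cycle. Then $\beta({\cal G})/3\leq\poc({\cal G})\leq\gamma\cdot\beta({\cal G})$, and the following statements are equivalent:
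\begin{enumerate}[(i)]
\item the poc-fvs of ${\cal G}$ is finite;
\item there is a function $f$ with $\cfvs(G)\leq f(\fvs(G))$ for all connected $G\in{\cal G}$;
\item for some $t$, the family ${\cal H}$ contains an induced subgraph of every $t$-obstruction.
\end{enumerate}}

\begin{proof}
As ${\cal G}$ is hereditary, $\beta({\cal G})$ is the supremum of $\cfvs(H)$ over the connected graphs $H\in{\cal G}$ with $1\leq\fvs(H)\leq 3$. This gives the lower bound, and Theorem~\ref{t-main} gives the upper bound. Statement (iii) says that, for some $t$, no $t$-obstruction belongs to ${\cal G}$; equivalently, $\beta({\cal G})$ is finite. So (iii) implies (i), and clearly (i) implies (ii). Finally, (ii) gives $\beta({\cal G})\leq\max\{f(1),f(2),f(3)\}$, and hence (iii).\qed
\end{proof}

\section{Proof of Theorem~\ref{t-sharp}}\label{s-sharp}

For $m\geq 2$, we build a graph $G_m$ as follows. Take a triangle with a vertex $c$, a new vertex $y$ adjacent to $c$, and new vertices $a_1,\ldots,a_m$ adjacent to $y$. Add two adjacent vertices $s$ and $s'$, and join each $a_i$ to each of $s$ and $s'$ by a new path of length $m$. Let $D_i$ be the cycle formed by the edge $ss'$ and the two paths at $a_i$.

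\medskip\noindent
{\bf Theorem~\ref{t-sharp}.}
{\it There is a hereditary class with infinite poc-fvs in which every connected graph $G$ with $\fvs(G)\leq 2$ satisfies $\cfvs(G)\leq 3$.}

\begin{proof}
Consider the class of all induced subgraphs of the graphs $G_m$. The set $\{c,s,s'\}$ shows that $\fvs(G_m)\leq 3$. A connected feedback vertex set of $G_m$ meets the triangle. If it contains $s$ or $s'$, then it has more than $m$ vertices. Otherwise it meets each of the $m$ disjoint sets $D_i-\{s,s'\}$. Hence $\cfvs(G_m)\geq m$, and the poc-fvs of the class is infinite.

Now let $G$ be a connected induced subgraph of $G_m$ with $1\leq\fvs(G)\leq 2$. The triangle is the only cycle of $G_m-\{s,s'\}$. So if $G$ does not contain the triangle, then $V(G)\cap\{s,s'\}$ is a connected feedback vertex set of $G$. Suppose that $G$ contains the triangle. We may assume that it has a further vertex, so that it contains $y$. Any two of the cycles $D_i$ together with $y$ induce a subdivision of $K_4$ that is disjoint from the triangle. As $\fvs(G)\leq 2$, the graph $G$ contains at most one $D_i$. Every cycle of $G_m-\{c,y\}$ contains all vertices of some $D_i$. Hence $\{c,y,a_i\}$ is a connected feedback vertex set of $G$ if $G$ contains $D_i$, and $\{c,y\}$ is one if $G$ contains none of these cycles.\qed
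\end{proof}

\end{document}
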